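# A SHORT PROOF OF THE FERREIRA–ZWINDERMAN THEOREM ON THE BENJAMINI–HOCHBERG METHOD

Claude

*Autonomous unpublished manuscript*

Ferreira and Zwinderman bounded the limiting proportion of hypotheses rejected by the Benjamini–Hochberg method when the empirical distribution of the $p$-values converges uniformly. We prove their theorem by evaluating the empirical distribution at one point at a time. The argument uses no uniform estimate, no compactness and no continuity of the limit, and it applies unchanged to data-dependent levels. We also give short proofs of their finite-sample moment theorem, in a corrected form, and of their theorem on the adaptive method.

## 1. Introduction

Let $X_1,\dots,X_m$ be random variables in $[0,1]$ with empirical distribution function (d.f.) $H_m$. Call the first $m_0\ge1$ of them *null*, and put $\gamma=m_0/m$. At level $q\in(0,1]$, the method of Benjamini and Hochberg [1] rejects the

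$$R_m=\max\{i\ge 0: X_{i:m}\le qi/m\}$$

smallest observations, where $X_{i:m}$ are the order statistics and $X_{0:m}=0$. If $S_m$ nulls are rejected, its error and its efficacy are measured by

$$\Pi_{1,m}=\frac{S_m}{R_m\vee1}\qquad\text{and}\qquad \Pi_{2,m}=\frac{R_m-S_m}{m-m_0}.$$

We work throughout with the threshold $T_m=qR_m/m$, which has the well-known description (see [6, 10, 11])

$$T_m=\max\{t\ge0: t\le qH_m(t)\},\qquad T_m=qH_m(T_m).\tag{1.1}$$

Indeed, if $t\le qH_m(t)$, then $i=mH_m(t)$ satisfies $X_{i:m}\le t\le qi/m$, so $i\le R_m$ and $t\le qH_m(t)\le T_m$. This applies to $t=T_m$ because $X_{R_m:m}\le T_m$, and (1.1) follows. In particular, the rejected observations are exactly those not exceeding $T_m$.

The central asymptotic result of Ferreira and Zwinderman [5] is their Theorem 3.1, which extends work of Genovese and Wasserman [7] and of Storey, Taylor and Siegmund [10]. It confines $R_m/m$ between two constants determined by the limit $H$ of $H_m$. Their proof writes the moments of $R_m/m$ as integrals of tail probabilities of a Rényi-type statistic on a grid, finds the limit of that statistic and passes to the limit in the integrals.

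Other treatments compare the crossings of $qH_m$ and $qH$ with the diagonal. See Finner, Dickhaus and Roters [6] and, for continuous $H$, Dobriban [4, Lemma 2] and Sun [11, proof of Theorem 2]; the last is the shortest version known to us. There the lower bound on $T_m$ requires a single value of $H_m$, and we keep that half of the argument. The upper bound is obtained by excluding crossings from a whole interval. Continuity and compactness give a margin $qH(t)-t\le-\eta$ on the interval, and uniform convergence transfers the margin to $H_m$.

Our purpose is to remove those steps. If $T_m\le t$, then (1.1) gives $T_m\le qH_m(t)$. So whenever $t$ is an asymptotic upper bound for $T_m$, so is $qH(t)$, and the best such bound $b$ must satisfy $b\le qH(b)$. This is all that has to be shown. Taking upper limits in a monotone inequality is a familiar device in fixed point theory, and a related approximation result for step-up procedures appears in Blanchard, Delattre and Roquain [2]. We have not seen the device used to prove this theorem.

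The proof is in Section 3 and depends only on (1.1). Section 4 deduces Theorem 4.1 of [5] from it. Section 2, which is independent of both, treats the finite-sample Theorem 2.1 and Proposition 2.2 of [5]. For these we claim only a shorter arrangement of the known technique of replacing observations by zero, for which see Ditzhaus and Janssen [3], Wang [12] and [11].

## 2. Exact results under independence

In this section the nulls are independent of one another and of $(X_{m_0+1},\dots,X_m)$, and their d.f.'s satisfy $F^{(i)}(t)\le t$ on $[0,1]$. The *standard uniform case* is that in which $F^{(i)}(t)=t$ for all $i$ and $t$.

For a nonempty $A\subseteq\{1,\dots,m_0\}$, let $R_A$ and $T_A=qR_A/m$ be the number of rejections and the threshold after each $X_i$, $i\in A$, is replaced by $0$. With $[j]=\{1,\dots,j\}$, the variable $R_{[j]}$ is the one written $j+R_m^{(j)}(X^{(j)})$ in [5]. Put

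$$(n)_j=n(n-1)\cdots(n-j+1),\qquad w_{k,j}={k\brace j}(m_0)_j\Big(\frac qm\Big)^j,$$

where ${k\brace j}$ is the number of partitions of $k$ objects into $j$ nonempty blocks.

**THEOREM 2.1.** *For $1\le k\le m_0$ and any positive function $\varphi$,*

$$E[S_m^k\varphi(R_m)]\le\sum_{j=1}^k w_{k,j}\binom{m_0}{j}^{-1}\sum_{|A|=j}E[R_A^j\varphi(R_A)],\tag{2.1}$$

*with equality in the standard uniform case. If $P(X_i\le q\text{ for all }i>m_0)>0$ for every $q>0$, then equality for all $q$ occurs only in that case.*

PROOF. Fix $A$ and let $M=\max_{i\in A}X_i$. The empirical d.f.'s before and after the replacement agree on $[M,\infty)$, so by (1.1)

$$\text{if either }T_m\ge M\text{ or }T_A\ge M,\text{ then }T_m=T_A.\tag{2.2}$$

Thus $\mathbb 1_{\{M\le T_m\}}\varphi(R_m)=\mathbb 1_{\{M\le T_A\}}\varphi(R_A)$. Since $R_A$ is independent of $(X_i)_{i\in A}$,

$$E[\mathbb 1_{\{A\text{ is rejected}\}}\varphi(R_m)]=E\Big[\varphi(R_A)\prod_{i\in A}F^{(i)}(T_A)\Big]\le E[\varphi(R_A)T_A^{|A|}].\tag{2.3}$$

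Now $S_m^k$ counts the $k$-tuples of rejected nulls, and $j!{k\brace j}$ tuples have a given $j$-set as their set of entries. Summing (2.3) with these weights gives (2.1), with equality for uniform nulls.

Conversely, equality at $q$ forces $F^{(i)}(T_{\{i\}})=T_{\{i\}}$ almost surely for every null $i$. As $0<T_{\{i\}}\le q$, all the $F^{(i)}(q)$ are positive. Hence, with positive probability, all observations other than $X_i$ are at most $q$. On that event $T_{\{i\}}=q$, so $F^{(i)}(q)=q$. $\square$

When the nulls have a common d.f., all sets of size $j$ contribute equally. The choices $\varphi(r)=(r\vee1)^{-k}$ and $\varphi=1$ then give

$$E[\Pi_{1,m}^k]\le\sum_{j=1}^k w_{k,j}E[R_{[j]}^{\,j-k}]\tag{2.4}$$

and

$$E[S_m^k]\le\sum_{j=1}^k w_{k,j}E[R_{[j]}^{\,j}].\tag{2.5}$$

With or without a common d.f., taking $k=1$ and $\varphi(r)=1/(r\vee1)$ gives the Benjamini–Hochberg theorem $E\,\Pi_{1,m}\le q\gamma$.

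REMARKS. These statements differ from Theorem 2.1 of [5] in three respects, and in each the printed version is false.

(i) The factors ${k\brace j}$ are missing in [5], as Roquain and Villers [8] pointed out. For $m=m_0=k=3$ and $q=1$ we have $\Pi_{1,m}=1$, while the right side of (2.4) without these factors is $5/9$.

(ii) If the null d.f.'s differ, (2.4) can fail, so the average over $A$ is needed. Take $m=8$, $m_0=k=2$, $q=3/4$, $X_1=1$, $X_2$ uniform and $X_3=\dots=X_8=3/4$. Then $E\,\Pi_{1,m}^2=3/32$, whereas $E[1/R_{[1]}]=11/32$ and the right side of (2.4) is $(7/8)(3/32)$. Inequality (2.5) does survive, as shown in the Appendix.

(iii) The converse needs some condition on the nonnull observations. Take $m=2$, $m_0=1$ and $X_2=1$. Then $T_{\{1\}}\in(0,1/2)\cup\{1\}$ for every $q$. Equality therefore holds for all $q$ if $X_1$ has density $1$ on $[0,1/2]$ and its remaining mass at $1$.

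Inequality (2.3) also replaces the appendix of [5], which is devoted to the next result.

**PROPOSITION 2.2.** *Let $m\to\infty$ with $q$ and $\gamma$ fixed. If $R_m\xrightarrow{P}\infty$, then $\limsup E\,\Pi_{1,m}^k\le(q\gamma)^k$ for every $k\in\mathbb N$. In the standard uniform case, $R_m\xrightarrow{P}\infty$ is equivalent to $\Pi_{1,m}\xrightarrow{P}q\gamma$.*

PROOF. Summing (2.3) over the sets of size $k$, with $\varphi(r)=(r\vee1)^{-k}$, gives

$$E\Big[\frac{(S_m)_k}{(R_m\vee1)^k}\Big]\le(m_0)_k\Big(\frac qm\Big)^k.\tag{2.6}$$

At most $\binom k2S_m^{k-1}$ of the $k$-tuples of rejected nulls have a repeated entry. Hence $E\,\Pi_{1,m}^k\le(q\gamma)^k+\binom k2E[1/(R_m\vee1)]$, which proves the first claim.

In the standard uniform case (2.6) is an equality, and $k=1,2$ yield

$$E[(\Pi_{1,m}-q\gamma)^2]=E\Big[\frac{\Pi_{1,m}}{R_m\vee1}\Big]-\frac{q^2\gamma}{m}.$$

If $R_m\xrightarrow{P}\infty$, the right side tends to $0$. If $\Pi_{1,m}\xrightarrow{P}q\gamma>0$, the left side tends to $0$, so $\Pi_{1,m}/(R_m\vee1)\xrightarrow{P}0$ and therefore $R_m\xrightarrow{P}\infty$. $\square$

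## 3. The limit theorem under dependence

We now drop all independence assumptions and let $m\to\infty$ with $\gamma\in(0,1)$ fixed. Let $F_{m_0}$ and $G_{m_1}$ be the empirical d.f.'s of the nulls and of the other $m_1=m-m_0$ observations. The hypothesis of [5] is that, for some d.f. $G$ on $[0,1]$,

$$\sup_{0\le t\le1}|F_{m_0}(t)-t|\xrightarrow{P}0,\qquad \sup_{0\le t\le1}|G_{m_1}(t)-G(t)|\xrightarrow{P}0.\tag{3.1}$$

We need only its consequence

$$H_m(t)\xrightarrow{P}H(t):=\gamma t+(1-\gamma)G(t)\qquad\text{for each }t\in[0,1].\tag{3.2}$$

For $t>1$ both $H_m(t)$ and $H(t)$ equal $1$. Define

$$c=\frac{1-q}{q(1-\gamma)},\qquad \psi_q(x)=\sup_{qx\le t\le q}\frac{G(t)-t}{t}\quad(0<x\le1),$$

and, with $\inf\varnothing=1$,

$$\underline\rho=\inf\{x:\psi_q(x)\le c\},\qquad \overline\rho=\inf\{x:\psi_q(x)<c\}.$$

These are the constants $\underline\psi_q^*(1/c)$ and $\overline\psi_q^*(1/c)$ of [5]. They are tied to (1.1) by the identity

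$$qH(t)-t=q(1-\gamma)\,t\,\Big(\frac{G(t)-t}{t}-c\Big),\qquad 0<t\le1.\tag{3.3}$$

Theorem 3.1 of [5] is the following theorem with $q_m=q$ and with (3.1) in place of (3.2).

**THEOREM 3.1.** *Assume (3.2), and apply the method at possibly random levels $q_m\in(0,1]$ with $q_m\xrightarrow{P}q>0$. Then, for every $\varepsilon>0$,*

$$P(\underline\rho-\varepsilon\le R_m/m\le\overline\rho+\varepsilon)\to1,\tag{3.4}$$

*and, for every $k\in\mathbb N$,*

$$\underline\rho^{\,k}\le\liminf_{m\to\infty}E\Big[\Big(\frac{R_m}m\Big)^k\Big]\le\limsup_{m\to\infty}E\Big[\Big(\frac{R_m}m\Big)^k\Big]\le\overline\rho^{\,k}.\tag{3.5}$$

*The two constants coincide exactly when there is no nondegenerate interval on which $\psi_q=c$. In that case $R_m/m$ converges in probability to their common value $\rho(q,\gamma)$.*

PROOF. Write "w.h.p." for "with probability tending to 1."

If $0<x<\underline\rho$, then $\psi_q(x)>c$, so by (3.3) some $t\ge qx$ has $t<qH(t)$. Then w.h.p. $t<q_mH_m(t)$, and $T_m\ge t\ge qx$ by (1.1).

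Next let $b=\inf\{t\ge0:T_m\le t\text{ w.h.p.}\}$. For $t>b$ and $\varepsilon>0$ we have, w.h.p.,

$$T_m=q_mH_m(T_m)\le q_mH_m(t)\le qH(t)+\varepsilon,$$

so $b\le qH(t)$. Letting $t\downarrow b$ gives $b\le qH(b)\le q$, since a d.f. is right-continuous. By (3.3), $\psi_q(x)\ge c$ whenever $0<qx\le b$. Hence $b\le q\overline\rho$.

As $R_m/m=T_m/q_m$, these two bounds prove (3.4), and (3.5) follows because $0\le R_m/m\le1$. Finally, $\psi_q$ is nonincreasing, so it is above $c$ to the left of $\underline\rho$, below $c$ to the right of $\overline\rho$, and equal to $c$ strictly between them. $\square$

REMARK. Convergence in (3.2) on a dense set is enough. The inequality $t<qH(t)$ persists when $t$ is slightly increased, and $t$ may decrease to $b$ through a dense set. The theorem thus holds under weak convergence in probability.

For example, let the nulls be independent and uniform, and let all other observations equal $1/m$. Then $G$ is degenerate at $0$ and (3.1) fails, but we still obtain $R_m/m\xrightarrow{P}(1-\gamma)/(1-q\gamma)$.

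**COROLLARY 3.2.** *Assume (3.1), and let $q_m$ be as in Theorem 3.1. If $R_m/m\xrightarrow{P}\rho>0$, then*

$$\Pi_{1,m}\to q\gamma\qquad\text{and}\qquad \Pi_{2,m}\to\rho\,\frac{1-q\gamma}{1-\gamma}$$

*in probability and in mean.*

PROOF. Since $S_m=m_0F_{m_0}(T_m)$, on the event $R_m>0$ we have

$$\Pi_{1,m}-q_m\gamma=\gamma\,\frac{F_{m_0}(T_m)-T_m}{R_m/m},\qquad \Pi_{2,m}=\frac{R_m}{m}\cdot\frac{1-\Pi_{1,m}}{1-\gamma}.$$

Convergence in probability follows from (3.1), and convergence in mean from boundedness. $\square$

## 4. The method with an estimated level

The variant of Storey's [9] procedure studied in [5] fixes $x\in(0,1)$ and $\delta>0$ and uses the level $\delta/\gamma_m(x)$, where

$$\gamma_m(x)=\inf_{0\le t\le x}\frac{1-H_m(t)}{1-t}.$$

Any level of at least $1$ rejects everything, so we may take $q_m=\min\{1,\delta/\gamma_m(x)\}$, with $\delta/0=\infty$. Put

$$\kappa(x)=\inf_{0\le t\le x}\frac{1-G(t)}{1-t},\qquad q^*=\frac{\delta}{\gamma+(1-\gamma)\kappa(x)}\le\frac\delta\gamma.$$

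We say that $\rho(q,\gamma)$ *exists* when the two constants of Theorem 3.1 coincide at level $q$.

**THEOREM 4.1.** *Assume (3.1) and $\delta\le\gamma$, and suppose that $\rho(q^*,\gamma)$ exists and is positive. Then, at the level $q_m$,*

$$E\,\Pi_{1,m}\to q^*\gamma\le\delta\qquad\text{and}\qquad E\,\Pi_{2,m}\to\rho(q^*,\gamma)\frac{1-q^*\gamma}{1-\gamma}.$$

*If $\rho(\delta/\gamma,\gamma)$ also exists, the second limit is at most $\rho(\delta/\gamma,\gamma)(1-\delta)/(1-\gamma)$.*

PROOF. We have

$$|\gamma_m(x)-\gamma-(1-\gamma)\kappa(x)|\le\frac{\sup_t|H_m(t)-H(t)|}{1-x}\xrightarrow{P}0.$$

So $q_m\xrightarrow{P}q^*$, and Theorem 3.1 and Corollary 3.2 give both limits. For the last claim, apply the same two results at the fixed levels $q^*\le\delta/\gamma$, noting that the rejected set grows with the level. $\square$

REMARK. Theorem 4.1 of [5] assumes that $\rho(q,\gamma)$ exists and is positive on an interval of levels containing $q^*$ and $\delta/\gamma$. Its lower bounds are the limits above, and its upper bounds are the ones just proved. Because Theorem 3.1 already allows random levels, neither continuity of $\rho$ nor uniformity in $q$ has to be established.

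## APPENDIX: PROOF OF (2.5) FOR UNEQUAL NULL DISTRIBUTIONS

By the count of tuples in the proof of Theorem 2.1, it suffices to show that

$$P(A\text{ is rejected})\le E[T_B^{\,j}]\tag{A.1}$$

for any two sets $A,B$ of $j$ nulls.

By (1.1), lowering observations can only enlarge the rejected set. Each null can be realized as $X_i=(F^{(i)})^{-1}(U_i)\ge U_i$, with independent uniform $U_i$. Replace $X_i$ by $U_i$ for $i\in B$. The left side of (A.1) does not decrease. The right side is unchanged, and by (2.3) it now equals $P(B\text{ is rejected})$.

Exchanging the elements of $A\setminus B$ for those of $B\setminus A$ one at a time, we are left to prove

$$P(C\cup\{a\}\text{ is rejected})\le P(C\cup\{b\}\text{ is rejected})\tag{A.2}$$

for distinct nulls $a,b\notin C$ with $X_b$ uniform.

Condition on all observations except $X_a$ and $X_b$, and let $T(y,z)$ be the threshold when $(X_a,X_b)=(y,z)$. This function is symmetric and nonincreasing, and (1.1) and (2.2) remain valid for values above $1$. Put $u=T(0,2)$ and $v=T(0,0)$.

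By (2.2), the event $y\le T(y,z)<z$ is the same as $y\le T(0,z)<z$, and on it the two thresholds agree. By (2.2) again, $T(0,z)<z$ is equivalent to $v<z$. In that case, raising $z$ to $2$ does not change the empirical d.f. at $T(0,z)$, so $T(0,z)=u$. Thus $a$ is rejected and $b$ is not exactly when $X_a\le u$ and $X_b>v$, and the threshold is then $u$.

Let $I$ be the indicator that $X_i\le u$ for all $i\in C$. The conditional probability that $C\cup\{a\}$ is rejected but $b$ is not equals

$$I\,F^{(a)}(u)(1-v)\le I\,u\,(1-F^{(a)}(v)).$$

By symmetry, the right side is the conditional probability that $C\cup\{b\}$ is rejected but $a$ is not. Adding the conditional probability that $C\cup\{a,b\}$ is rejected and taking expectations gives (A.2). $\square$
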